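\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CK{\mathcal{K}}
\newcommand\CA{\mathcal{A}}
\newcommand\CS{\mathcal{S}}
\newcommand\CJ{\mathcal{J}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\title[Extremal Gr\"unbaum Distance]{Characterizing Simplices by Extremal Gr\"unbaum Distance Using Separable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
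\keywords{Banach-Mazur distance, Gr\"unbaum distance, Simplex, Parallelotope, Zonoid, Maximal volume position, Jung constant}
\subjclass[2020]{Primary 52A40; Secondary 52A20, 52A21}

\begin{document}

\begin{abstract}
The Gr\"unbaum distance of two convex bodies in $\R^n$ is at most $n$. Jim\'enez and Nasz\'odi conjectured that equality forces one of them to be a simplex, and proved this when one body is smooth or strictly convex. We show in every dimension that simplices are the only convex bodies at Banach-Mazur distance $n$ from the cube. More generally, a body at distance $n$ from a zonoid has a translate between $\Delta \cap (-\Delta)$ and $\Delta$ for a centered simplex $\Delta$, and it is a simplex if $n \leq 3$. We also verify the conjecture whenever one body satisfies a dimension-free bound on the size of its faces, which holds on an open and dense set of convex bodies. All of this rests on a new necessary condition: at extremal distance, some embedding of maximal volume factors through a simplex of possibly higher dimension. Finally, we give a negative answer to a question of Brandenberg and Grundbacher on affine diameter-inradius-ratios.
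\end{abstract}

\maketitle

\section{Introduction and Notation}

Few sharp bounds are known for the approximation of one convex body by affine images of another. The classical one is John's \cite{Jo}: every convex body in $\R^n$ is at Banach-Mazur distance at most $n$ from the Euclidean ball. Lassak \cite{La91} obtained the same bound for the cube. Gordon, Litvak, Meyer, and Pajor \cite{GLMP} extended it to all pairs of bodies, provided that negative homothets are allowed, and thereby confirmed a conjecture of Gr\"unbaum \cite{Gr}. The present work concerns the equality case of this bound. We refer to \cite{LaSz} for a recent survey of the area.

Throughout, $n \geq 2$ and $\CK^n$ is the family of \emph{(convex) bodies} in $\R^n$, that is, of compact convex sets with interior points. The notation $X \subset_t Y$ means that $Y$ contains a translate of $X$. The \emph{Gr\"unbaum distance} of $K,L \in \CK^n$ is
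\[
    d_{GR}(K,L)
    \coloneqq \inf \{ |\rho| : L \subset_t AK \subset_t \rho L,\ A \in GL_n(\R),\ \rho \in \R \}.
\]
It is symmetric in $K$ and $L$. Restricting to $\rho > 0$ gives the \emph{Banach-Mazur distance} $d_{BM}(K,L)$, and the two distances agree if one of the bodies is centrally symmetric. By \cite[Theorem~5.1]{GLMP}, we always have
\begin{equation} \label{eq:glmp}
    d_{GR}(K,L) \leq n,
\end{equation}
and equality holds for a simplex and any symmetric body \cite[Corollary~5.8]{GLMP}.

Jim\'enez and Nasz\'odi \cite{JiNa} conjectured that equality in \eqref{eq:glmp} occurs only if $K$ or $L$ is a simplex. If $L$ is the Euclidean unit ball $\B^n$, this is a theorem of Leichtweiss \cite{Le}, later rediscovered by Palmon \cite{Pa}. It is proved in \cite{JiNa} for all smooth and all strictly convex $L$, and related stability estimates are given in \cite{BGG,Ko}. Bodies with both flat pieces and corners have been much harder to handle. Kobos \cite{Ko2d} settled the case of symmetric $L$ in the plane, extending a result of Lassak for parallelograms. For $n \geq 3$, we are not aware of a single polytope $L$, apart from the trivial case of a simplex, for which the conjecture was known (cf.~the discussion in \cite{GrKo}).

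Our first main result, proved in Section~\ref{sec:cube}, is the analog of the theorem of Leichtweiss for the cube.

\begin{theorem} \label{thm:cube}
A body $K \in \CK^n$ satisfies $d_{BM}(K,[-1,1]^n) = n$ if and only if it is a simplex.
\end{theorem}

The larger part of the proof applies to all \emph{zonoids}, i.e., to all Hausdorff limits of finite sums of segments. For an $n$-simplex $\Delta$ with barycentric coordinates $\beta_1, \ldots, \beta_{n+1}$, we define
\[
    H(\Delta)
    \coloneqq \left\{ x \in \Delta : \beta_j(x) \leq \frac{1}{\lceil n/2 \rceil} \text{ for all } j \right\}.
\]
This hypersimplex is the convex hull of the centroids of those faces of $\Delta$ that have $\lceil n/2 \rceil$ vertices. If $\Delta$ has its centroid at the origin, then $H(\Delta) \supset \Delta \cap (-\Delta)$, with equality for odd $n$.

\begin{theorem} \label{thm:zonoid}
Let $K,L \in \CK^n$ be such that $L$ is a zonoid and $d_{BM}(K,L) = n$. Then there exists a simplex $\Delta$ with
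\[
    H(\Delta) \subset K \subset \Delta.
\]
Moreover, if $n \leq 3$, then $K$ is a simplex.
\end{theorem}

Every symmetric planar body is a zonoid, so the case $n=2$ gives a short new proof of the main theorem of \cite{Ko2d}.

Our next result needs no symmetry. It replaces the strict convexity in \cite{JiNa} by a quantitative condition that does not depend on the dimension. Let $R(X,L) \coloneqq \inf \{ \rho \geq 0 : X \subset_t \rho L \}$ be the \emph{circumradius} of $X$ with respect to $L$, and let
\[
    \varphi(L)
    \coloneqq \sup \{ R(F,L) : F \text{ is the intersection of $L$ with a supporting hyperplane} \}.
\]
Then $\varphi(L) \in [0,1]$, and $\varphi(L) = 0$ precisely if $L$ is strictly convex. The following is proved in Section~\ref{sec:faces}.

\begin{theorem} \label{thm:faces}
Let $K,L \in \CK^n$ with $\varphi(L) < \frac{1}{11}$ and $d_{GR}(K,L) = n$. Then $K$ is a simplex. Moreover, the bodies $L$ with $\varphi(L) < \frac{1}{11}$ form an open and dense subset of $\CK^n$ with respect to the Hausdorff distance.
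\end{theorem}

In particular, every convex body can be approximated by polytopes $L$ for which the conjecture holds for all $K$.

The arguments in \cite{JiNa,Ko2d} start from an affine image of $K$ of maximal volume in $L$ and analyze the contacts in the resulting chain $K \subset L \subset -nK$. We instead compare two different extremal problems. Let $\CA(K,L)$ be the set of affine maps $A \colon \R^n \to \R^n$ with $A(K) \subset L$, and let
\[
    v(K,L) \coloneqq \max \{ |\det A| : A \in \CA(K,L) \}.
\]
We call $A \in \CA(K,L)$ \emph{separable} if there exist $p^1, \ldots, p^N \in L$ and affine functions $f_1, \ldots, f_N$ such that
\begin{equation} \label{eq:sep}
    A(x) = \sum_{k=1}^N f_k(x) p^k,
    \qquad
    \sum_{k=1}^N f_k = 1,
    \qquad \text{and} \qquad
    f_1, \ldots, f_N \geq 0 \text{ on } K.
\end{equation}
In other words, $A$ first maps $K$ into a simplex of arbitrary dimension and then maps this simplex into $L$. We write $\CS(K,L)$ for the set of these maps. Their linear counterparts are well studied in the theory of tensor products of cones (see \cite{ALPP}), from which we borrow the name. The three theorems above are derived from the following condition, which we prove in Section~\ref{sec:sep}.

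\begin{theorem} \label{thm:sep}
Let $K,L \in \CK^n$ with $d_{GR}(K,L) = n$. Then $v(K,L)$ is attained by a map in $\CS(K,L)$, and $v(L,K)$ is attained by a map in $\CS(L,K)$.
\end{theorem}

This work was prompted by questions of Brandenberg and Grundbacher \cite[Section~5]{BrGr}, who proposed to approach the conjecture through affine diameter-inradius-ratios. In Section~\ref{sec:ratios}, we determine the extremal bodies they ask for when the gauge is a parallelotope, and we show that their proposed inequality fails for cylinders. We do not settle the conjecture of Jim\'enez and Nasz\'odi in full. For instance, our results leave open the case where $L$ is a cross-polytope of dimension at least three.

We end this section with the remaining notation and two known results. We write $[m] \coloneqq \{1,\ldots,m\}$, and $\conv(X)$, $\lin(X)$, $\inte(X)$, $\bd(X)$, and $h_X$ denote the \emph{convex hull}, \emph{linear hull}, \emph{interior}, \emph{boundary}, and \emph{support function} of $X$. The \emph{linear part} of an affine function $f$ is $\bar f \coloneqq f - f(0)$. The determinant and trace of an affine map are those of its linear part. For bodies $K \subset L$, a \emph{contact pair} is a pair $(x,a) \in K \times (\R^n \setminus \{0\})$ with $a^T x = h_L(a)$. We say that $K$ is in \emph{maximal volume position} in $L$ if $K \subset L$ and $v(K,L) = 1$. The two parts of the next proposition are taken from \cite[Theorem~2.3]{BrKo} and \cite[Theorem~3.5]{GLMP}, with the weights absorbed into the normal vectors.

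\begin{proposition} \label{prop:john}
Let $K,L \in \CK^n$ with $K \subset L$.
\begin{enumerate}[(i)]
\item If $R(K,L) = 1$, then there exist contact pairs $(x^1,a^1), \ldots, (x^M,a^M)$, $M \geq 2$, with $\sum_{i \in [M]} a^i = 0$.
\item If $K$ is in maximal volume position in $L$, then there exist contact pairs $(x^1,a^1), \ldots, (x^M,a^M)$ with
\[
    \sum_{i \in [M]} a^i = 0
    \quad \text{and} \quad
    \sum_{i \in [M]} x^i (a^i)^T = I_n.
\]
\end{enumerate}
\end{proposition}

We call contact pairs as in (ii) a \emph{John decomposition}. The two identities imply that the $x^i$ affinely span $\R^n$ and that $\sum_{i \in [M]} (a^i)^T x^i = n$.

\section{Separable Maps of Maximal Determinant}
\label{sec:sep}

In this section we prove Theorem~\ref{thm:sep} and derive a first criterion for $K$ to be a simplex. Separable maps enter because they certify the circumradius with respect to negative homothets.

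\begin{lemma} \label{lem:trace}
Let $K,L \in \CK^n$. Then $\CS(K,L)$ is compact and convex. Moreover, for every invertible affine map $A$ there exists $S \in \CS(K,L)$ with
\[
    \tr(A^{-1} S) = R(L,-A(K)).
\]
\end{lemma}
\begin{proof}
Fix $x^0 \in \inte(K)$. Let $X$ be the set of maps $x \mapsto f(x) (p,1) \in \R^{n+1}$, where $p \in L$ and $f$ is affine, non-negative on $K$, and satisfies $f(x^0) = 1$. This set is compact. An affine map $S$ belongs to $\CS(K,L)$ if and only if $x \mapsto (S(x),1)$ belongs to $\conv(X)$, which gives the first claim.

Now, let $K' \coloneqq A(K)$ and $\rho \coloneqq R(L,-K')$, and choose $t \in \R^n$ with $L \subset t - \rho K'$. Proposition~\ref{prop:john}~(i) yields points $p^k \in L$ and non-zero vectors $a^k$ with $\sum_k a^k = 0$ and
\[
    (a^k)^T p^k = (a^k)^T t + \rho \, h_{K'}(-a^k).
\]
The affine functions $f_k(x) \coloneqq (a^k)^T A(x) + h_{K'}(-a^k)$ are positive on $\inte(K)$, and their sum is the constant $\sum_k h_{K'}(-a^k)$. After scaling all $a^k$ by a common positive factor, this constant equals $1$. Then $S(x) \coloneqq \sum_k f_k(x) p^k$ is separable and $\tr(A^{-1} S) = \sum_k (a^k)^T p^k = \rho$.
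\end{proof}

Maximizing the determinant over a convex set of maps and then using trace duality is a method of Lewis \cite{Lew}. The point of the next proof is to apply it to a set that lies between $\CS(K,L)$ and $\CA(K,L)$.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By symmetry, it suffices to treat $v(K,L)$. Assume that no separable map attains this value. Shrinking a maximizer slightly, we find an affine map $A_0$ with $A_0(K) \subset \inte(L)$ and $|\det A_0| > |\det S|$ for all $S \in \CS(K,L)$. Let $A$ maximize $|\det|$ over the compact set $\conv(\CS(K,L) \cup \{A_0\})$. Then $A$ is invertible and not separable. Hence, $A = \lambda A_0 + (1-\lambda) S_0$ with $\lambda \in (0,1]$ and $S_0 \in \CS(K,L)$, which shows $A(K) \subset \inte(L)$.

For every $S \in \CS(K,L)$, the maximality of $A$ gives
\[
    0
    \geq \frac{\mathrm{d}}{\mathrm{d}t} \Big|_{t=0} \log |\det((1-t) A + t S)|
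    = \tr(A^{-1} S) - n.
\]
Thus, $R(L,-A(K)) \leq n$ by Lemma~\ref{lem:trace}. For small $\varepsilon > 0$, we obtain
\[
    (1+\varepsilon) A(K) \subset_t L \subset_t -n A(K),
\]
contradicting $d_{GR}(K,L) = n$.
\end{proof}

If $d_{GR}(K,L) = n$, we may therefore replace $K$ by an affine image that is in maximal volume position in $L$ and for which the identity belongs to $\CS(K,L)$. We call this a \emph{separable position} of $K$ in $L$. In such a position,
\begin{equation} \label{eq:id}
    x = \sum_{k \in [N]} f_k(x) p^k
    \quad \text{for all } x \in \R^n,
\end{equation}
with $f_k$ and $p^k$ as in \eqref{eq:sep}. We always discard the terms with $f_k = 0$ and write $f_J \coloneqq \sum_{k \in J} f_k$ for $J \subset [N]$.

The following lemma uses Theorem~\ref{thm:sep} in the other direction.

\begin{lemma} \label{lem:rounding}
Let $K,L \in \CK^n$ with $d_{GR}(K,L) = n$, and let $\Delta \supset K$ be a simplex with $v(L,K) = v(L,\Delta)$. Then $K = \Delta$.
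\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sep}, there exists a map $S(x) = \sum_k g_k(x) q^k$ in $\CS(L,K)$, written as in \eqref{eq:sep} with $q^k \in K$, such that $|\det S| = v(L,\Delta)$. Replace the points $q^k$ independently by random vertices of $\Delta$, using the barycentric coordinates of $q^k$ as probabilities. The resulting random map $S'$ belongs to $\CA(L,\Delta)$, so $|\det S'| \leq |\det S|$.

Changing a single $q^k$ is a perturbation of rank at most one, and the determinant is an affine function of this point. Hence, the expectation of $\det S'$ equals $\det S$. It follows that $\det S' = \det S \neq 0$ with probability one.

Assume that a vertex $e$ of $\Delta$ does not belong to $K$. Then $q^k \neq e$ for all $k$, so with positive probability none of the $q^k$ is replaced by $e$. In this event, $S'$ maps $L$ into a facet of $\Delta$ and $\det S' = 0$, a contradiction.
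\end{proof}

\section{Maximal Volume Positions in Zonoids}
\label{sec:zonoid}

This section contains the proof of the inclusions in Theorem~\ref{thm:zonoid}. We first show that, for a zonoid, the intermediate simplex can be chosen $n$-dimensional. Its symmetries then produce further maximal volume positions, which force $K$ to be large.

Let $L \in \CK^n$ be a zonoid centered at the origin. By \cite[Theorem~3.5.3]{Sch}, there is a finite Borel measure $\mu$ on $\bd(\B^n)$ with $h_L(a) = \int \max\{a^T u, 0\} \, \mathrm{d}\mu(u)$. Equivalently,
\begin{equation} \label{eq:zonoid}
    L = \left\{ \int \xi(u) \, u \, \mathrm{d}\mu(u) : \ \xi \colon \bd(\B^n) \to [0,1] \text{ measurable} \right\}.
\end{equation}
The point given by $\xi$ maximizes $x \mapsto a^T x$ over $L$ if and only if, for $\mu$-almost all $u$, we have $\xi(u) = 1$ whenever $a^T u > 0$ and $\xi(u) = 0$ whenever $a^T u < 0$.

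\begin{lemma} \label{lem:between}
If $K \in \CK^n$ is in a separable position in the zonoid $L$, then there exists an $n$-simplex $\Delta$ with $K \subset \Delta \subset L$.
\end{lemma}
\begin{proof}
Start from \eqref{eq:id} and let $\xi_k$ represent $p^k$ in \eqref{eq:zonoid}. For $J \subset [N]$, define
\[
    z^J \coloneqq \int \prod_{k \in J} \xi_k(u) \prod_{k \notin J} (1 - \xi_k(u)) \, u \, \mathrm{d}\mu(u).
\]
The products sum to $1$ over all $J$, and they sum to $\xi_k(u)$ over all $J$ containing $k$. Therefore, $p^k = \sum_{J \ni k} z^J$, and
\begin{equation} \label{eq:zonotope}
    \sum_{J \subset [N]} [0,z^J] \subset L
    \qquad \text{and} \qquad
    x = \sum_{J \subset [N]} f_J(x) z^J \quad \text{for all } x \in \R^n.
\end{equation}

Let $V$ be the $(n+1)$-dimensional space of affine functions on $\R^n$, and let $V_J \coloneqq \lin(\{ f_k : k \in J \})$. Every $g \in V$ equals $\sum_k g(p^k) f_k$ by \eqref{eq:id}, so $V = V_{[N]}$. Choose a partition of $[N]$ into non-empty classes $P_1, \ldots, P_r$ with
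\[
    V = V_{P_1} \oplus \cdots \oplus V_{P_r}
\]
and $r$ as large as possible. Let $W \coloneqq \lin(\{ f_{P_1}, \ldots, f_{P_r} \})$, and note that $W$ contains the constant functions. We claim that
\[
    \CJ \coloneqq \{ J \subset [N] : f_J \notin W \}
\]
is empty. Assume that it is not.

We first show that for every $J \in \CJ$ there exists
\begin{equation} \label{eq:gJ}
    g_J \in (V_J \cap V_{[N] \setminus J}) \setminus W.
\end{equation}
Since $f_J \notin W$, some class $P$ satisfies $f_{P \cap J} \notin \R f_P$. Then $P \cap J$ and $P \setminus J$ are both non-empty, so $U \coloneqq V_{P \cap J} \cap V_{P \setminus J} \neq \{0\}$ by the maximality of $r$. If $U$ were contained in $W$, we would have $U = W \cap V_P = \R f_P$. But then $f_{P \cap J} = f_P - f_{P \setminus J}$ would lie in both $V_{P \cap J}$ and $V_{P \setminus J}$, hence in $\R f_P$. This contradiction proves \eqref{eq:gJ}.

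By \eqref{eq:gJ}, both $f_J + t_J g_J$ and $1 - f_J - t_J g_J = f_{[N] \setminus J} - t_J g_J$ are non-negative combinations of the $f_k$ if $|t_J|$ is small. Thus, $f_J + t_J g_J$ maps $K$ into $[0,1]$. It follows from \eqref{eq:zonotope} that
\[
    A_t(x) \coloneqq x + \sum_{J \in \CJ} t_J g_J(x) z^J
\]
belongs to $\CA(K,L)$ for all $t \in \R^{\CJ}$ near the origin. With the square matrix $G \coloneqq (\bar g_J(z^{J'}))_{J,J' \in \CJ}$, Sylvester's determinant identity gives
\[
    \det A_t = \det(I + \diag(t) G).
\]
This polynomial is at most $1$ near the origin and equals $1$ at the origin. It is affine in each variable, so its value at the origin is the average of its values at the points $(\pm t_J)_{J \in \CJ}$. Hence, it is constant, which means that all principal minors of $G$ vanish.

On the other hand, \eqref{eq:zonotope} shows for $J \in \CJ$ that
\[
    g_J = g_J(0) + \sum_{J' \subset [N]} \bar g_J(z^{J'}) f_{J'}.
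\]
Since $g_J \notin W$, there exists $J' \in \CJ$ with $\bar g_J(z^{J'}) \neq 0$. In the directed graph on $\CJ$ whose arcs are the non-zero entries of $G$, every node therefore has an outgoing arc. Take a shortest directed cycle in this graph, possibly a loop. There are no further arcs between its nodes, so the corresponding principal minor of $G$ is, up to sign, the product of the entries along the cycle. This product is non-zero, a contradiction.

We have shown $\CJ = \emptyset$, and \eqref{eq:zonotope} now yields $V = W$. Thus, $r = n+1$ and $V_{P_j} = \R f_{P_j}$ for all $j$. The functions $f_{P_j}$ form a basis of $V$, sum to $1$, and are non-negative on $K$. They are therefore the barycentric coordinates of a simplex $\Delta \supset K$. Every $f_k$ is a positive multiple of one of them and hence non-negative on $\Delta$, so \eqref{eq:id} gives $\Delta \subset L$.
\end{proof}

Let $\Delta$ be a simplex with vertices $e^1, \ldots, e^{n+1}$ and barycentric coordinates $\beta_1, \ldots, \beta_{n+1}$. The \emph{support} of $x \in \Delta$ is $\{ j : \beta_j(x) > 0 \}$. Any $u \in \R^n \setminus \{0\}$ satisfies $u = \sum_j \bar\beta_j(u) e^j$ and $\sum_j \bar\beta_j(u) = 0$. Separating positive from negative coefficients, we obtain a unique representation
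\begin{equation} \label{eq:jordan}
    u = \gamma(u) (u^+ - u^-)
\end{equation}
with $\gamma(u) > 0$ and points $u^+, u^- \in \Delta$ of disjoint supports. Here, $\gamma(u) = \frac{1}{2} \sum_j |\bar\beta_j(u)|$. The next lemma is useful because $u^+$ and $u^-$ do not depend on $K$.

\begin{lemma} \label{lem:parts}
Let $K \subset \Delta \subset L$, where $K$ is in maximal volume position in the zonoid $L$ with John decomposition $(x^i,a^i)_{i \in [M]}$. Let $\xi_j$ represent $e^j$ in \eqref{eq:zonoid}. Then the following hold for $\mu$-almost all $u$:
\begin{enumerate}[(i)]
\item $u^+$ (resp.~$u^-$) is a convex combination, with positive coefficients, of the $x^i$ with $(a^i)^T u > 0$ (resp.~$(a^i)^T u < 0$). In particular, $u^+, u^- \in K$.
\item $\xi_j(u) = 1$ for all $j$ in the support of $u^+$, and $\xi_j(u) = 0$ for all $j$ in the support of $u^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
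The point $x^i$ is represented in \eqref{eq:zonoid} by $\sum_j \beta_j(x^i) \xi_j$, and it maximizes $x \mapsto (a^i)^T x$ over $L$. Hence, for almost all $u$ and all $i \in [M]$, we have $\xi_j(u) = 1$ on the support of $x^i$ if $(a^i)^T u > 0$, and $\xi_j(u) = 0$ on the support of $x^i$ if $(a^i)^T u < 0$. Moreover,
\[
    u = \sum_{i \in [M]} ((a^i)^T u) \, x^i
    \quad \text{and} \quad
    \sum_{i \in [M]} (a^i)^T u = 0.
\]
Grouping the terms by sign writes $u$ as a positive multiple of $q^+ - q^-$, where $q^+$ and $q^-$ are convex combinations as described in (i). Since $\xi_j(u)$ equals $1$ on the support of $q^+$ and $0$ on the support of $q^-$, these supports are disjoint. The uniqueness in \eqref{eq:jordan} gives $q^\pm = u^\pm$.
\end{proof}

\begin{proof}[Proof of the inclusions in Theorem~\ref{thm:zonoid}]
By Theorem~\ref{thm:sep} and Lemma~\ref{lem:between}, we may assume that $K$ is in maximal volume position in $L$ and that $K \subset \Delta \subset L$ for a simplex $\Delta$. Every affine map $\pi$ that permutes the vertices of $\Delta$ preserves volume, so Lemma~\ref{lem:parts} applies to each of the finitely many bodies $\pi(K)$. Consequently,
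\begin{equation} \label{eq:K0}
    u^+, u^- \in K_0 \coloneqq \bigcap_\pi \pi(K)
    \quad \text{for $\mu$-almost all } u.
\end{equation}
Fix one such $u$. One of $u^+$ and $u^-$ lies in a face of $\Delta$ with $\lfloor (n+1)/2 \rfloor = \lceil n/2 \rceil$ vertices. The set $K_0$ is convex and invariant under all $\pi$. Averaging over the permutations of the vertices of this face shows that $K_0$ contains its centroid. Hence, $K_0$ contains the centroids of all faces with $\lceil n/2 \rceil$ vertices, and $H(\Delta) \subset K_0 \subset K$.
\end{proof}

\section{Parallelotopes and Zonoids in Low Dimensions}
\label{sec:cube}

To combine the previous section with Lemma~\ref{lem:rounding}, we need an affine image of $L$ that has maximal volume in $\Delta$ and lies in $H(\Delta)$. The largest volume of a parallelotope in a simplex was determined by Lassak \cite{La99}. The obvious maximizer has a vertex in common with the simplex and is of no use here, so we construct one that stays away from the vertices. For completeness, we also include a short proof of Lassak's bound.

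\begin{lemma} \label{lem:parallelotope}
For every $n$-simplex $\Delta$, some parallelotope of maximal volume in $\Delta$ is contained in $H(\Delta)$.
\end{lemma}
\begin{proof}
We may assume $\vol(\Delta) = \frac{1}{n!}$. Then $n$ edge vectors of $\Delta$ have determinant $\pm 1$ if the edges form a spanning tree on the vertices, and determinant $0$ otherwise.

Consider a parallelotope in $\Delta$ with center $c$ and edge vectors $z^1, \ldots, z^n$. Each $\beta_\ell$ is non-negative on it, so $\beta_\ell(c) \geq \frac{1}{2} \sum_{j} |\bar\beta_\ell(z^j)|$. Summing over $\ell$ gives $\sum_j \gamma(z^j) \leq 1$. By \eqref{eq:jordan}, each $z^j / \gamma(z^j)$ is a convex combination of edge vectors of $\Delta$. Hence, the volume of the parallelotope is at most $\prod_j \gamma(z^j) \leq n^{-n}$.

Now, let $m \coloneqq \lceil n/2 \rceil$. We shall choose $n$ segments $[y^j,w^j] \subset \Delta$ such that
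\begin{equation} \label{eq:segments}
    |\det(w^1 - y^1, \ldots, w^n - y^n)| = 1
    \quad \text{and} \quad
    \sum_{j \in [n]} (\beta_\ell(y^j) + \beta_\ell(w^j)) \leq \frac{n}{m}
\end{equation}
for all $\ell \in [n+1]$. Then $\frac{1}{n} \sum_{j} [y^j,w^j]$ is a parallelotope of volume $n^{-n}$ in $H(\Delta)$.

If $n = 2m$, the edges $[e^j,e^{j+1}]$, $j \in [n]$, satisfy \eqref{eq:segments}. If $n = 2m-1$, rename the vertices as $e^1, \ldots, e^m, \tilde e^1, \ldots, \tilde e^m$ and define for $j \in [m]$
\[
    q^j \coloneqq \frac{1}{m} e^1 + \left( 1 - \frac{1}{m} \right) e^j
    \quad \text{and} \quad
    \tilde q^j \coloneqq \frac{1}{m} \tilde e^1 + \left( 1 - \frac{1}{m} \right) \tilde e^j.
\]
We take the segments $[q^j,e^{j+1}]$ and $[\tilde q^j, \tilde e^{j+1}]$ for $j \in [m-1]$, together with $[q^m,\tilde q^m]$. Their direction vectors arise by a triangular substitution with unit diagonal from the vectors $e^{j+1} - e^1$, $\tilde e^{j+1} - \tilde e^1$, and $\tilde e^1 - e^1$. The latter belong to a spanning tree, so the first condition in \eqref{eq:segments} holds. The sum in the second condition equals $m \cdot \frac{1}{m} + (1 - \frac{1}{m})$ for $e^1$ and $\tilde e^1$, and $1 + (1 - \frac{1}{m})$ for all other vertices. Both values equal $\frac{n}{m}$.
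\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Simplices are at distance $n$ from $L \coloneqq [-1,1]^n$, as recalled after \eqref{eq:glmp}. Conversely, let $d_{BM}(K,L) = n$. Section~\ref{sec:zonoid} yields a simplex $\Delta$ with $H(\Delta) \subset K \subset \Delta$. By Lemma~\ref{lem:parallelotope}, we have $v(L,K) = v(L,\Delta)$, so $K = \Delta$ by Lemma~\ref{lem:rounding}.
\end{proof}

It remains to prove the last claim in Theorem~\ref{thm:zonoid}. In dimension three, we reduce it to the case of the cube.

\begin{proof}[Proof of Theorem~\ref{thm:zonoid} for $n \leq 3$]
For $n = 2$, we have $H(\Delta) = \Delta$. Let $n = 3$ and let $K \subset \Delta \subset L$ be as in Lemma~\ref{lem:parts}. We may assume that $K \neq \Delta$, say $e^1 \notin K$. By Theorem~\ref{thm:cube}, it suffices to show that $L$ is a parallelotope.

We discard the $\mu$-null set of vectors $u$ for which \eqref{eq:K0} or a conclusion of Lemma~\ref{lem:parts} fails. Since $K_0$ contains no vertex of $\Delta$, the points $u^+$ and $u^-$ lie in the relative interiors of two opposite edges. For $\ell \in \{2,3,4\}$, let $U_\ell$ be the set of remaining $u$ for which one of these edges is $[e^1,e^\ell]$.

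None of these three sets is empty. If, say, $U_4 = \emptyset$, then Lemma~\ref{lem:parts}~(ii) would give $\xi_1 + \xi_4 = 1 = \xi_2 + \xi_3$ almost everywhere. This would mean $e^1 + e^4 = e^2 + e^3$, which is impossible.

For $u \in U_\ell$, the John decomposition gives
\[
    0 \neq \bar\beta_1(u) = \sum_{i \in [M]} \beta_1(x^i) (a^i)^T u.
\]
By Lemma~\ref{lem:parts}~(i) and $e^1 \notin K$, a term of this sum can be non-zero only if $x^i$ lies in the open segment $(e^1,e^\ell)$. The vectors
\[
    b^j \coloneqq \sum_{i \,:\, x^i \in (e^1,e^j)} \beta_1(x^i) a^i,
    \quad j \in \{2,3,4\},
\]
therefore satisfy $(b^\ell)^T u \neq 0$ and $(b^j)^T u = 0$ for $j \neq \ell$. It follows that $b^2, b^3, b^4$ are linearly independent and that each $U_\ell$ lies in a line through the origin. Thus, $\mu$ is concentrated on three lines and $L$ is a parallelotope.
\end{proof}

\section{Bodies with Small Faces}
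\label{sec:faces}

We turn to Theorem~\ref{thm:faces}. In a separable position, every contact point is a convex combination of points $p^k$ from a single face of $L$. If the faces are small, we can move all $p^k$ of one face far across $L$ and obtain new maps in $\CA(K,L)$. Some of these maps may reverse orientation, so the proof uses that the position maximizes volume globally and not only locally.

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Choose $\sigma \in (\varphi(L), \frac{1}{11})$ and let $\varepsilon \coloneqq \frac{2\sigma}{1-\sigma} < \frac{1}{5}$. By Theorem~\ref{thm:sep}, we may assume that $K$ is in a separable position in $L$, with $f_k$ and $p^k$ as in \eqref{eq:id}. Let $(x^i,a^i)_{i \in [M]}$ be a John decomposition and define
\[
    F_i \coloneqq \{ y \in L : (a^i)^T y = h_L(a^i) \},
    \quad
    J_i \coloneqq \{ k \in [N] : p^k \in F_i \},
    \quad \text{and} \quad
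    g_i \coloneqq f_{J_i}.
\]
Since \eqref{eq:id} writes $x^i \in F_i$ as a convex combination of points of $L$, we have
\begin{equation} \label{eq:compl}
    f_k(x^i) = 0 \text{ for all } k \notin J_i,
    \quad \text{and thus} \quad
    g_i(x^i) = 1.
\end{equation}

By the identities in Proposition~\ref{prop:john}~(ii), the expression
\[
    f_k(y) + \sum_{i \in [M]} (a^i)^T (x^i - y) \, f_k(x^i)
\]
does not depend on $y$. All terms of the sum are non-negative for $y \in L$, and they vanish for $y = p^k$ by \eqref{eq:compl}. The constant value is therefore $\tau_k \coloneqq f_k(p^k)$. Evaluating at $y \in L$ and at $y = x^1$, we obtain
\begin{equation} \label{eq:tau}
    f_k \leq \tau_k \text{ on } L
    \quad \text{and} \quad
    \tau_k = \sum_{i \in [M]} \lambda_i f_k(x^i),
\end{equation}
where $\lambda_1 \coloneqq 1$ and $\lambda_i \coloneqq (a^i)^T (x^i - x^1) \geq 0$ for $i \neq 1$. We write $\tau(J) \coloneqq \sum_{k \in J} \tau_k$ and note that $\tau([N]) = \sum_i \lambda_i = n+1$.

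Next, fix $i \in [M]$ and choose $t \in \R^n$ with $F_i \subset t + \sigma L$. For $q \in L$, the vector $w(q) \coloneqq (1-\sigma) q - t$ satisfies $F_i + w(q) \subset L$. Translating all $p^k$ with $k \in J_i$ by $w(q)$ shows that $x \mapsto x + g_i(x) w(q)$ belongs to $\CA(K,L)$. Its determinant $1 + \bar g_i(w(q))$ lies in $[-1,1]$, so
\begin{equation} \label{eq:flip}
    -2 \leq \bar g_i(w(q)) \leq 0
    \quad \text{for all } q \in L.
\end{equation}
Hence, $g_i$ varies by at most $\frac{2}{1-\sigma}$ on $L$, and consequently
\begin{equation} \label{eq:osc}
    |g_i(y) - g_i(y')| \leq \varepsilon
    \quad \text{for all } \ell \in [M] \text{ and } y,y' \in F_\ell.
\end{equation}
Moreover, the points $q \coloneqq (x^i - t)/\sigma$ and $q^k \coloneqq (p^k - t)/\sigma$, $k \in J_i$, belong to $L$ and satisfy $q^k - p^k = w(q) + \frac{1-\sigma}{\sigma} (p^k - x^i)$. By \eqref{eq:compl} and \eqref{eq:tau},
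\[
    0
    \geq \sum_{k \in J_i} \bar f_k(q^k - p^k)
    = \bar g_i(w(q)) + \frac{1-\sigma}{\sigma} (\tau(J_i) - 1).
\]
Together with \eqref{eq:flip}, this gives
\begin{equation} \label{eq:tau_face}
    \tau(J_i) \leq 1 + \varepsilon.
\end{equation}

Now, write $i \sim \ell$ if $F_i \cap F_\ell \neq \emptyset$. In this case, \eqref{eq:osc} yields $g_i(x^\ell) \geq 1 - 2\varepsilon$. If $i \sim j \sim \ell$, it yields $g_i(x^\ell) \geq 1 - 3\varepsilon > 0$. Then $f_k(x^\ell) > 0$ for some $k \in J_i$, so $p^k \in F_i \cap F_\ell$ by \eqref{eq:compl}. Thus, $\sim$ is an equivalence relation.

For an equivalence class $E$, let $J_E \coloneqq \bigcup_{i \in E} J_i$. These sets are pairwise disjoint. They also cover $[N]$, because the $x^i$ affinely span $\R^n$ and so no $f_k$ vanishes at all of them. By \eqref{eq:compl}, the value $f_{J_E}(x^\ell)$ is $1$ for $\ell \in E$ and $0$ otherwise. For any $i \in E$, it follows from \eqref{eq:tau} and \eqref{eq:tau_face} that
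\[
    1 + \varepsilon
    \geq \sum_{\ell \in [M]} \lambda_\ell \, g_i(x^\ell)
    \geq (1 - 2\varepsilon) \sum_{\ell \in E} \lambda_\ell
    = (1 - 2\varepsilon) \, \tau(J_E).
\]
Since $\varepsilon < \frac{1}{5}$, we conclude $\tau(J_E) < 2$.

Consider the linear map on $\R^{n+1}$ determined by $(x,1) \mapsto \sum_{k \in J_E} f_k(x) (p^k,1)$. Its trace is $\tau(J_E)$. It fixes $(x^\ell,1)$ for $\ell \in E$ and maps $(x^\ell,1)$ to $0$ for $\ell \notin E$. These vectors span $\R^{n+1}$, so the map is a non-zero projection and $\tau(J_E)$ is its rank. Therefore, $\tau(J_E) = 1$ and all $x^\ell$ with $\ell \in E$ coincide. By $\tau([N]) = n+1$, there are exactly $n+1$ classes. The contact points are thus the vertices of an $n$-simplex in $K$ with barycentric coordinates $f_{J_E}$. These functions are non-negative on $K$, so $K$ equals this simplex.

Finally, strictly convex bodies are dense in $\CK^n$, so it only remains to check that $\varphi$ is upper semicontinuous. Let $L_j \to L$, and let $X_j$ be the intersection of $L_j$ with a supporting hyperplane. Every subsequence has a further subsequence along which the hyperplanes converge to a supporting hyperplane of $L$ and the $X_j$ converge to a set $X \subset L$ in that hyperplane. Along it, $R(X_j,L_j) \to R(X,L) \leq \varphi(L)$. Hence, $\limsup_j \varphi(L_j) \leq \varphi(L)$.
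\end{proof}

\section{Affine Diameter-Inradius-Ratios}
\label{sec:ratios}

In this last section, we address the questions from \cite[Section~5]{BrGr}. The \emph{inradius} and \emph{diameter} of $K \in \CK^n$ with respect to $C \in \CK^n$ are
\[
    r(K,C) \coloneqq \sup \{ \rho \geq 0 : \rho C \subset_t K \}
    \quad \text{and} \quad
    D(K,C) \coloneqq \sup_{a \neq 0} \, 2 \, \frac{h_K(a) + h_K(-a)}{h_C(a) + h_C(-a)}.
\]
By \cite[Theorem~5.1]{BrGr},
\[
    \min_{A \in GL_n(\R)} \frac{D(AK,C)}{2 r(AK,C)}
    \leq d_{GR}(K,C),
\]
with equality if $C$ is a parallelotope. Brandenberg and Grundbacher conjecture that the left-hand side equals $n$ only if $K$ or $C$ is a simplex. Theorems~\ref{thm:cube}, \ref{thm:zonoid}, and~\ref{thm:faces} immediately give the following cases.

\begin{corollary} \label{cor:ratio}
Let $K,C \in \CK^n$ be such that one of them is a parallelotope, is a zonoid with $n \leq 3$, or satisfies $\varphi < \frac{1}{11}$. If the other one is not a simplex, then
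\[
    \min_{A \in GL_n(\R)} \frac{D(AK,C)}{2 r(AK,C)} < n.
\]
\end{corollary}

For symmetric $C$, the \emph{Jung constant} $j_C$ is the supremum of $R(K,C)/D(K,C)$ over all $K \in \CK^n$. It is asked in \cite{BrGr} whether every $K \in \CK^n$ has an affine image with
\begin{equation} \label{eq:jung}
    \frac{D(AK,C)}{r(AK,C)} \leq \frac{n}{j_C},
\end{equation}
and, for those $C$ where this is true, whether simplices are the only bodies for which the inequality cannot be made strict. The first question is answered affirmatively there for ellipsoids and parallelotopes, and the second one for ellipsoids. Parallelotopes have $j_C = \frac{1}{2}$, so Corollary~\ref{cor:ratio} gives an affirmative answer to the second question for them as well. In general, however, \eqref{eq:jung} fails.

\begin{example} \label{ex:cylinder}
Let $n \geq 3$ and $C \coloneqq \B^{n-1} \times [-1,1]$. Then every simplex $\Delta \in \CK^n$ satisfies
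\[
    \frac{D(\Delta,C)}{r(\Delta,C)} > \frac{n}{j_C}.
\]
\end{example}
\begin{proof}
Bodies close to an equilateral triangle in $\R^{n-1} \times \{0\}$ show that $j_C \geq \frac{1}{\sqrt{3}} > \frac{1}{2}$. Assume that the claim fails. After scaling and translating, we then have $C \subset \Delta$ and $D(\Delta,C) \leq n / j_C$, which implies $R(\Delta,C) \leq n$. Since $C$ is symmetric, it contains a translate $\Delta'$ of $-\frac{1}{n} \Delta$. The only such translate in $\Delta$ is the convex hull of the centroids of the facets of $\Delta$.

We have $D(\Delta',C) \leq 1/j_C < 2$, so $\Delta'$ misses one of the two bases of the cylinder, say $\B^{n-1} \times \{1\}$. The centroid of each facet of $\Delta$ therefore remains in $C \subset \Delta$ if its last coordinate is increased slightly. Thus, all outer facet normals of $\Delta$ have non-positive last coordinate, which contradicts the boundedness of $\Delta$.
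\end{proof}

We finish with a comment on what is missing for general zonoids. The proof of Theorem~\ref{thm:cube} applies to every zonoid $L$ for which $H(\Delta)$ contains an affine image of $L$ of maximal volume in $\Delta$. If $n \geq 4$ and no such image exists, we do not know how to exclude the bodies $K \neq \Delta$ permitted by Theorem~\ref{thm:zonoid}. The proof of Theorem~\ref{thm:sep} uses only the first-order condition at the maximizer, so critical points of the determinant other than global maxima may help with the remaining cases.

\end{document}
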